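\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\out}{out}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{Sharp bounds for $q$-ary codes just outside the Plotkin range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.} Let $A_q(n,d)$ be the largest size of a $q$-ary code of length $n$ and minimum distance at least $d$, and put $j:=(q-1)n-qd$. We prove that $A_q(n,d)\le qn+q(q-1)j^2$ if $n$ is large and $1\le j\le n^c$, where $c>0$ depends only on $q$. For $j=1$ we prove $A_q(n,d)\le q(n+1)$, so that long once-punctured symmetric net codes and long conference matrix codes are optimal. For prime powers $q$, the main term $qn$ and the exponent of $j$ are best possible.

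The bound $(1+o(1))qn$ does not extend to the range $j=o(n^{1/3})$ of Balla's bound $(2+o(1))(q-1)n$: we construct codes with $j=O(n^{1/4})$ that attain the latter. Finally, we strengthen Polak's divisibility theorem for all lengths and obtain $A_4(11,8)\le58$ and $A_4(12,8)\le232$.

\section{Introduction}

Let $q\ge2$ and $[q]:=\{1,\dots,q\}$. For words $u,v\in[q]^n$, let $g(u,v)$ be the number of positions in which they agree. An \emph{$(n,d)_q$-code} is a set $C\subseteq[q]^n$ with $g(u,v)\le n-d$ for all distinct $u,v\in C$, and $A_q(n,d)$ is the largest size of such a code. Throughout we write
\[
\lambda:=n-d,\qquad j:=(q-1)n-qd=q\lambda-n .
\]
For $j<0$, Plotkin's bound states that $A_q(n,d)\le qd/|j|$. Combining it with $A_q(n,d)\le qA_q(n-1,d)$ (see \cite{MS}) gives
\begin{equation}\label{classical}
A_q(n,d)\le mq^2\quad\text{for } j\le q-2,\qquad\text{where } m:=\frac{d}{q-1-j}.
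\end{equation}

Polak \cite{Pol} showed that \eqref{classical} is not attained if $m$ is an integer and $\lambda\nmid m(n-1)$. His general theorem then gives $A_q(n,d)<mq^2-r$ for each $r\in[q-1]$ that satisfies a certain quadratic inequality. The relevant range is $1\le j\le q-2$,\footnote{For $j\in\{-1,0\}$ one has $\lambda\mid m(n-1)$. For $j\le-2$ and $m\ge2$, Plotkin's bound is at most $mq^2-q$.} where $mq^2$ is about $\frac{q-1}{q-1-j}\,qn$. Balla \cite{Bal} proved that
\begin{equation}\label{balla}
A_q(n,d)\le(2+o(1))(q-1)n\quad\text{for } j=o(n^{1/3}).
\end{equation}

In the other direction, a symmetric $(\lambda,q)$-net is equivalent to a $(\lambda q,\lambda q-\lambda)_q$-code of size $\lambda q^2$ \cite{Pol}. If $q$ is a prime power, the affine functions on $\F_q^s$ are an example. Deleting $j$ columns gives
\begin{equation}\label{net}
A_q(n,d)\ge q(n+j)\quad\text{if a symmetric $(\lambda,q)$-net exists}.
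\end{equation}
For $q\ge3$ and $j\ge1$, both upper bounds exceed \eqref{net} by a constant factor. Our main result removes this factor and needs no divisibility hypothesis.

\begin{theorem}\label{main}
For each $q\ge2$ there exist $c>0$ and $n_0$ such that the following holds for $n\ge n_0$.
\begin{enumerate}
\item[(i)] If $1\le j\le n^c$, then $A_q(n,d)\le qn+q(q-1)j^2$.
\item[(ii)] If $j=1$, then $A_q(n,d)\le q(n+1)$.
\end{enumerate}
\end{theorem}

For each $q$, this improves on Polak's theorem for all but finitely many pairs $(n,d)$ with $1\le j\le q-2$. It can also be compared with the Grey--Rankin bound $q(n^2-j^2)/(n-j^2)$, which holds for $j^2<n$ if the code splits into sets of $q$ words at mutual distance $n$ \cite{BDZH}. For large $n$, Theorem~\ref{main} shows that the splitting hypothesis can be dropped if $q=2$ or $j=1$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c||c|}
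\hline
case & lower bound & previous upper bound & new upper bound\\ \hline
$j=1$, $n$ large & $q(n+1)$ & \eqref{classical}, \eqref{balla}, \cite{Pol} & $q(n+1)$\\
$2\le j\le n^c$, $n$ large & $q(n+j)$ & \eqref{classical}, \eqref{balla}, \cite{Pol} & $qn+q(q-1)j^2$\\ \hline
$A_4(11,8)$ & 48 & 60 & 58\\
$A_4(12,8)$ & 128 & 240 & 232\\ \hline
\end{tabular}
\caption{The upper bounds of this paper. The first two lower bounds require a symmetric net. The previous numerical values are those in \cite{Bro}, with upper bounds due to \cite{Pol}.}
\end{table}

Sections~\ref{rank}--\ref{proofmain} contain the proof of Theorem~\ref{main}. In Section~\ref{constr} we show that for prime powers $q\ge3$ the theorem fails when $j$ is of order $n^{1/4}$, and that \eqref{balla} is asymptotically sharp there. Our $c$ is very small and our $n_0$ very large, so short codes need a separate argument, which is given in Section~\ref{short}. No proof uses a computer.

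\section{The rank argument}\label{rank}

In this section we translate the problem into an upper bound on the nullity of a matrix. Constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $q$. We write $|\cdot|$ for the Euclidean norm of a vector, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms of a matrix. Subscripts that are sets denote restrictions of vectors and matrices, except that $\one_S$ is the indicator vector of $S$. The all-ones matrix is $J$.

\begin{assumption}\label{ass}
In Sections~\ref{rank}--\ref{proofmain}, $C$ is an $(n,d)_q$-code of size $M$, with $1\le j\le n/3$ and $qn\le M\le2qn$.
\end{assumption}

Define the $C\times C$ matrix $H$ by $H_{uu}:=0$ and $H_{uv}:=\lambda-g(u,v)$ for $u\ne v$. Its entries lie in $[0,\lambda]$. Put $H(S,S'):=\sum_{u\in S,v\in S'}H_{uv}$.

For $u\in C$, let $x_u\in\R^{[n]\times[q]}$ have entry $1-1/q$ at the positions $(i,u_i)$ and entry $-1/q$ elsewhere. Then $\ip{x_u}{x_v}=g(u,v)-n/q$, so the Gram matrix of these vectors is
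\[
P=dI-H+\tfrac jqJ .
\]
The $x_u$ lie in a space of dimension $(q-1)n$. Hence
\begin{equation}\label{nullity}
\nu:=\dim\ker P\ge M-(q-1)n\ge M/q .
\end{equation}
Since $P$ is positive semidefinite,
\begin{equation}\label{psd}
y^THy\le d|y|^2+\tfrac jq(\one^Ty)^2\quad\text{for all }y\in\R^C .
\end{equation}
As $H$ is nonnegative and $d\ge n/3$, this gives $\|H\|\le d+jM/q\le7jd$. In particular $|H\one|^2=O(j^2n^3)$. So any family of disjoint nonempty sets $S\subseteq C$ of size at most $q$ satisfies
\begin{equation}\label{rows}
\sum_S\bigl(n+H(S,C)\bigr)^2=O(j^2n^3).
\end{equation}

For $S\subseteq C$, put $\xi_S:=\sum_{u\in S}x_u$ and $\sigma(S):=|\xi_S|^2\le|S|^2n$. If $|K|=q$, then
\[
\sigma(K)=\sum_{u,v\in K,\ u\ne v}g(u,v),
\]
so $\sigma(K)$ measures how far $K$ is from being a set of $q$ words at mutual distance $n$. The next inequality is a version, for such sets, of the estimate on negative inner products used in \cite{Bal}.

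\begin{proposition}\label{bessel}
Let $S,K_1,\dots,K_N\subseteq C$ be disjoint, with $|S|\le q$, $|K_i|=q$ and $\sigma(K_i)\le s$, where $s>0$. Put $h_i:=H(K_i,S)$. Then
\[
\sum_ih_i^2\le s\,\sigma(S)+\frac{qj}{s}\Bigl(s+\sum_ih_i\Bigr)^2 .
\]
\end{proposition}
\begin{proof}
Take $y:=s\one_S+\sum_ih_i\one_{K_i}$. We have $\one_A^T(dI-H)\one_A\le\sigma(A)$ for every set $A$, and $H$ is nonnegative. So
\[
y^T(dI-H)y\le s^2\sigma(S)-2s\sum_i h_i^2+s\sum_i h_i^2 .
\]
By \eqref{psd}, the left hand side is at least $-qj(s+\sum_i h_i)^2$.
\end{proof}

We will estimate dimensions one word at a time. Given a subspace $V\subseteq\ker P$ with orthogonal projection $\Pi$, put $p_u:=|\Pi e_u|^2\in[0,1]$ and $p(S):=\sum_{u\in S}p_u$. Then $\dim V=p(C)$. If $z$ runs over an orthonormal basis of $V$, then $p(S)=\sum_z|z_S|^2$ and $\sum_z|Az|^2\le\|A\|_F^2$ for any matrix $A$. Therefore
\begin{equation}\label{transfer}
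|z_S|\le|Az|\ \text{ for all }z\in V\quad\Longrightarrow\quad p(S)\le\|A\|_F^2 .
\end{equation}
Moreover, $\Pi P=0$ gives $n\Pi e_u=\Pi(\lambda e_u+He_u-\frac jq\one)$. As $\lambda e_u+He_u$ is nonnegative, it follows that
\begin{equation}\label{pu}
p_u\le\frac1{n^2}\Bigl(\lambda^2+\sum_vH_{uv}^2\Bigr)+O(j^2/n).
\end{equation}

\section{The structure of codes of size at least $qn$}\label{structure}

We now show that $C$ is close to a code that satisfies the Grey--Rankin hypothesis, with an error that does not depend on $n$. The idea of bounding an eigenvalue multiplicity by deleting a net of vertices and counting closed walks is due to Jiang, Tidor, Yao, Zhang and Zhao \cite{JTYZZ}. They work with graphs of bounded degree, whereas $H$ may be dense.

\begin{proposition}\label{split}
There is a constant $\kappa=\kappa(q)\ge3$ such that, if $n\ge\kappa j$, then $C$ can be partitioned into $q$-sets $K_1,\dots,K_N$ and a set $R$ with
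\[
|R|+\tau=O(j^\kappa),\qquad\text{where }\tau:=\frac1n\sum_i\sigma(K_i).
\]
\end{proposition}

\begin{proof}
Define positive constants, depending only on $q$, by
\[
\delta:=\frac1{5q(q+1)},\quad\varepsilon:=\frac{\delta^3}{9q^2},\quad\varepsilon':=\frac{\varepsilon}{4q^2},\quad\pi:=\frac{\delta\varepsilon'}q,\quad\gamma^2:=\frac{\delta\pi\varepsilon}{8q},\quad t:=\Bigl\lceil\frac2{\delta^2\gamma^{2q}}\Bigr\rceil .
\]
Put $L:=2t+q$ and $\kappa:=\max\{2L+3,\,6q/\delta\}$.

Let $\Gamma$ be the graph on $C$ in which $u$ and $v$ are adjacent if $H_{uv}\ge\gamma d$. Call a component $K$ of $\Gamma$ a \emph{class} if $|K|=q$ and $\sigma(K)\le\delta n$. Call it \emph{large} if $|K|>q$, and \emph{small} in all other cases. Let $K_1,\dots,K_N$ be the classes, let $G$ be their union, and put $R:=C\setminus G$.

For a set $T\subseteq C$, to be chosen below, we take
\[
V:=\{z\in\ker P\mid\one^Tz=0,\ z_T=0\}.
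\]
Then $Hz=dz$ for $z\in V$, and
\begin{equation}\label{count}
\nu\le1+|T|+p(G)+p(R).
\end{equation}

\begin{claim}\label{c1}
For every $T$ we have $p(G)\le N-(1/q-\delta)\tau+\delta|R|+O(j^3)$.
\end{claim}
\begin{proof}
For any $q$-set $K$,
\begin{equation}\label{inside}
\sum_{u,v\in K}H_{uv}^2\le\lambda H(K,K)=q(q-1)\lambda^2-\lambda\sigma(K).
\end{equation}
Let $S$ run over the classes and the singletons of $R$, and apply Proposition~\ref{bessel} with $s=\delta n$ to $S$ and the classes different from $S$. By \eqref{rows},
\[
\sum_i\sum_{u\in K_i,\,v\notin K_i}H_{uv}^2\le\sum_S\sum_{i:\,K_i\ne S}H(K_i,S)^2\le\delta n^2(\tau+|R|)+O(j^3n^2).
\]
Now sum \eqref{pu} over $G$, and use $Nq^2\lambda^2/n^2=N+O(j)$ and $\lambda\ge n/q$.
\end{proof}

Say that a word $w$ \emph{touches} $T$ if $w\in T$ or $\sum_{v\in T}H_{wv}^2\ge\gamma^2d^2$. In particular, every $\Gamma$-neighbour of a word of $T$ touches $T$. A word is \emph{anchored} if it is within $\Gamma$-distance $q-1$ of a word that touches $T$.

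\begin{claim}\label{c2}
For every $T$, all but $O(j^\kappa)$ anchored words $u$ satisfy $p_u\le\delta$.
\end{claim}
\begin{proof}
Write $\hat H:=H/d$. First let $y$ be any nonnegative vector, and put $y':=\hat Hy$ and $w_a:=(y_a^2+y_a'^2)^{1/2}$. Then $w_aw_b\ge y_ay'_b+y'_ay_b$, so $2|y'|^2=2y'^T\hat Hy\le w^T\hat Hw$. Applying \eqref{psd} to $w$ gives
\begin{equation}\label{contract}
|\hat Hy|^2\le|y|^2+\frac j{qd}\bigl(\one^Ty+\one^T\hat Hy\bigr)^2 .
\end{equation}

Let $u$ be anchored. If $u\in T$ then $p_u=0$, so assume $u\notin T$. Let $B$ arise from $\hat H$ by replacing the rows and columns indexed by $T$ with zeros. Put $y^{(i)}:=B^ie_u$ and $a_i:=|(\hat Hy^{(i)})_T|^2$. Then
\[
|\hat Hy^{(i)}|^2=|y^{(i+1)}|^2+a_i\qquad\text{and}\qquad 0\le y^{(i)}\le\hat H^ie_u\ \text{ entrywise}.
\]
Summing \eqref{contract} over $y^{(0)},\dots,y^{(L)}$ yields
\[
\sum_{i=0}^La_i\le1+\beta_u,\qquad\text{where }\beta_u:=\frac j{qd}\sum_{i=0}^L\bigl(\hat H^i\one+\hat H^{i+1}\one\bigr)_u^2 .
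\]
Since $\|\hat H\|\le7j$ and $M/d=O(1)$, we have $\sum_{u\in C}\beta_u=O(j^{2L+3})$. So we may assume $\beta_u\le1$.

Take a shortest path in $\Gamma$ from $u$ to a word that touches $T$. It avoids $T$ and has length $r\le q-1$. Hence $a_r\ge\gamma^{2r+2}\ge\gamma^{2q}$. As $B$ is symmetric and fixes every vector of $V$, we have $\Pi B=\Pi$, so
\[
y^{(2i)}_u=|B^ie_u|^2\ge|\Pi B^ie_u|^2=p_u .
\]
Thus $y^{(2i+r)}=B^ry^{(2i)}\ge p_uy^{(r)}$ entrywise, and $a_{2i+r}\ge p_u^2\gamma^{2q}$. Summing over $0\le i<t$ gives $tp_u^2\gamma^{2q}\le2$, so $p_u\le\delta$.
\end{proof}

\begin{claim}\label{c3}
There is a set $T$ with $|T|+p(R)\le|R|/(q+1)+3\delta|R|+\delta\tau+O(j^\kappa)$.
\end{claim}
\begin{proof}
A connected graph on $k\ge q+1$ vertices has a set of at most $k/(q+1)$ vertices such that every vertex is within distance $q$ of this set \cite{MM}. So there is a set $T_0$ with $|T_0|\le|R|/(q+1)$ such that all words in large components are anchored whenever $T\supseteq T_0$.

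Let $K$ be a small component, and let $\theta$ be the largest eigenvalue of the principal submatrix $H_{K,K}$. If $|K|<q$, then $\theta\le(q-2)\lambda=d+j-\lambda$. If $|K|=q$, then $\tr H_{K,K}=0$ and \eqref{inside} give
\[
\theta^2\le\frac{q-1}q\|H_{K,K}\|_F^2\le\Bigl((q-1)\lambda-\frac{\sigma(K)}{2q}\Bigr)^2 ,
\]
so $\theta\le d+j-\delta n/(2q)$. As $j\le\delta n/(6q)$, in both cases $\theta\le d-\delta n/(3q)$.

Put $\out(K):=\sum_{u\in K,v\notin K}H_{uv}^2$. For $z\in V$ we have $z_K=(dI-H_{K,K})^{-1}H_{K,C\setminus K}\,z_{C\setminus K}$. So \eqref{transfer} gives $p(K)\le9q^2\out(K)/(\delta n)^2$. If $\out(K)\le\varepsilon n^2$, then $p(K)\le\delta$, whatever $T$ is.

It remains to treat the small components with $\out(K)>\varepsilon n^2$. Let $W$ arise from $C$ by removing the classes with $\sigma(K_i)\le\varepsilon'n$. Then $|W|\le|R|+q\tau/\varepsilon'$. By Proposition~\ref{bessel} with $S=K$ and $s=\varepsilon'n$, the words $v\notin W$ contribute at most
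\[
\varepsilon n^2/4+O(j/n)\bigl(n+H(K,C)\bigr)^2
\]
to $\out(K)$. By \eqref{rows}, this is at most $\varepsilon n^2/2$ for all but $O(j^3)$ components. Let $\mathcal K$ be the family of small components with $\out(K)>\varepsilon n^2$ that are not among these exceptions.

Each $K\in\mathcal K$ contains a word $w$ with $\sum_{v\in W\setminus K}H_{wv}^2\ge\varepsilon d^2/(2q)$. Every term of this sum is less than $\gamma^2d^2$, because $K$ is a component. Choose $T_1\subseteq W$ at random, taking each word independently with probability $\pi$, and put $T:=T_0\cup T_1$. The random variable $\sum_{v\in T_1\setminus K}H_{wv}^2/d^2$ has mean $\mu\ge4\gamma^2/\delta$ and variance at most $\gamma^2\mu$. By Chebyshev's inequality, it is at least $\mu/2\ge\gamma^2$ with probability at least $1-\delta$. In that event $w$ touches $T$, and all words of $K$ are anchored.

The expected size of $T_1$ is at most $\delta|R|+\delta\tau$. So for some choice of $T_1$, the sum of $|T_1|$ and the number of unanchored words in $\bigcup\mathcal K$ is at most $2\delta|R|+\delta\tau$. By Claim~\ref{c2} and the above, all other words of $R$ have $p_u\le\delta$, with $O(j^\kappa)$ exceptions.
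\end{proof}

Insert Claims~\ref{c1} and~\ref{c3} in \eqref{count}, and use $\nu\ge M/q=N+|R|/q$. Since $1/q-1/(q+1)=5\delta$, we obtain $\delta|R|+(1/q-2\delta)\tau=O(j^\kappa)$, which proves the proposition.
\end{proof}

\section{New upper bound on $A_q(n,d)$}\label{proofmain}

Proposition~\ref{split} accounts for about $M/q$ dimensions of $\ker P$, one for each $K_i$. We now bound the number of remaining dimensions. As in the work of Bukh and Cox \cite{BC} on antipodal spherical codes, this is done by estimating inner products of vectors in isotropic position.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $c:=1/(200\kappa)$ and let $n$ be large. All $o(1)$ terms are uniform in $j\le n^c$. Put $k_0:=(q-1)^2j^2$ in case (i) and $k_0:=q-1$ in case (ii). If the theorem fails, there is a code $C$ of size $M=qn+qk_0/(q-1)+1$. It satisfies Assumption~\ref{ass}, and by \eqref{nullity},
\begin{equation}\label{toobig}
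\nu\ge M/q+k_0+(q-1)/q .
\end{equation}

Take the partition of Proposition~\ref{split}, and call the sets $K_i$ classes. The numbers $j$, $|R|$ and $\tau$ are at most $n^{0.01}$. Put $s:=n^{0.9}$ and $\eta:=n^{-0.04}$. Move all classes with $\sigma(K_i)>s$ into $R$. From now on $K_1,\dots,K_N$ are the remaining classes and $G$ is their union. Then
\[
|R|=O(n^{0.11}),\qquad N=n+O(n^{0.11}),\qquad N\le n+O(j^2).
\]

\medskip\noindent\emph{Separating $R$ from $G$.}
The vector $\xi_{K_i}$ is integral, so the absolute values of its entries sum to at most $\sigma(K_i)$. For $v\notin K_i$ it follows that
\[
H(K_i,\{v\})=j-\ip{\xi_{K_i}}{x_v}\le j+\sigma(K_i).
\]
So $H(G,\{v\})=O(n^{1.01})$ for $v\in R$. Apply Proposition~\ref{bessel} with $S$ running over the moved classes and the singletons of the original set $R$. These sets satisfy $\sum_S\sigma(S)\le2n^{1.01}$, so
\begin{equation}\label{cross}
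\|H_{G,R}\|_F^2\le2sn^{1.01}+O\bigl(|R|\,j\,n^{2.02}/s\bigr)=O(n^{1.91}).
\end{equation}
Hence also $\|P_{G,R}\|_F^2\le\|H_{G,R}\|_F^2+j^2|R|M=O(n^{1.91})$.

Let $\mathcal E\subseteq\R^G$ consist of the vectors that sum to zero on every class, and let $E$ be the orthogonal projection onto $\mathcal E$. Let $\mathcal F\subseteq\mathcal E$ be spanned by the eigenvectors of $EP_{G,G}E$ in $\mathcal E$ with eigenvalue less than $\eta n$. Take
\[
V:=\{z\in\ker P\mid z_G\in\mathcal E\cap\mathcal F^\perp\},
\]
so that $\nu\le N+\dim\mathcal F+p(G)+p(R)$.

For $z\in V$ we have $\eta n|z_G|^2\le z_G^TP_{G,G}z_G=-z_G^TP_{G,R}z_R$, so $\eta n|z_G|\le|P_{G,R}z_R|$. By \eqref{transfer}, $p(G)=O(n^{1.91}/(\eta n)^2)=o(1)$. By \eqref{psd}, $H(R,R)\le d|R|+j|R|^2$. So \eqref{pu} and \eqref{cross} give
\[
p(R)\le\frac{\lambda^2|R|+\lambda H(R,R)}{n^2}+o(1)\le\frac{\lambda(\lambda+d)}{n^2}|R|+o(1)=\frac{|R|}q+o(1).
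\]
Thus $\nu\le M/q+\dim\mathcal F+o(1)$, and \eqref{toobig} forces $\dim\mathcal F\ge k:=k_0+1$. We will show that this is impossible.

Let $H'$ arise from $H_{G,G}$ by replacing the entries within each class with zeros. Then
\[
P_{G,G}=nE-H'+\tfrac jqJ+Z,
\]
where $Z$ is block diagonal. Its block on $K_i$ is the matrix with zero diagonal and off-diagonal entries $g(u,v)$, minus $\frac jqJ$. So $\|Z\|\le s+j\le\eta n$, and therefore
\begin{align}
f^TH'f&\ge(1-2\eta)n|f|^2&&\text{for }f\in\mathcal F,\label{lowerF}\\
y^TH'y&\le n|Ey|^2+\tfrac jq(\one^Ty)^2+\eta n|y|^2&&\text{for }y\in\R^G.\label{upperF}
\end{align}
Choose $k$ orthonormal vectors in $\mathcal F$ as the columns of a matrix, and let $f_u\in\R^k$ ($u\in G$) be its rows. Then $\sum_{u\in K_i}f_u=0$ for each $i$. Write
\[
\sum_{u\in K_i}f_uf_u^T=\rho_i^2\Phi_i,
\]
where $\rho_i\ge0$ and $\Phi_i$ is positive semidefinite of trace $1$. Then $\sum_i\rho_i^2\Phi_i=I_k$ and $\sum_i\rho_i^2=k$.

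\medskip\noindent\emph{Case (i).}
For $i\ne l$, the $K_i\times K_l$ matrix $(\ip{f_u}{f_v})$ has zero row and column sums, and its Frobenius norm is $\rho_i\rho_l\ip{\Phi_i}{\Phi_l}^{1/2}$. A vector $e_u-\one/q$ in $\R^q$ has squared norm $1-1/q$. So every entry of this matrix is at most $1-1/q$ times its Frobenius norm. With $h_{il}:=H(K_i,K_l)\ge0$, summing \eqref{lowerF} over the $k$ columns gives
\begin{equation}\label{iso}
(1-2\eta)nk\le\sum_{u,v}H'_{uv}\ip{f_u}{f_v}\le\frac{q-1}q\sum_{i\ne l}h_{il}\,\rho_i\rho_l\ip{\Phi_i}{\Phi_l}^{1/2}.
\end{equation}
We have $h_{il}=qj-\ip{\xi_{K_i}}{\xi_{K_l}}$ and $|\sum_i\xi_{K_i}\otimes w_i|^2\ge0$ for any vectors $w_i$ in a Euclidean space. Hence
\begin{equation}\label{tensor}
\sum_{i\ne l}h_{il}\ip{w_i}{w_l}\le qj\Bigl|\sum_iw_i\Bigr|^2+s\sum_i|w_i|^2 .
\end{equation}

For $w_i=\rho_i$, the right hand side is at most $k(qjN+s)$. For $w_i=\rho_i\Phi_i$, put $\Psi:=\sum_i\rho_i\Phi_i$. Since $\ip{\Phi_i}{\Psi}^2\le\ip{\Phi_i}{\Psi^2}$,
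\[
\|\Psi\|_F^2=\sum_i\rho_i\ip{\Phi_i}{\Psi}\le\sqrt N\Bigl(\sum_i\rho_i^2\ip{\Phi_i}{\Psi^2}\Bigr)^{1/2}=\sqrt N\,\|\Psi\|_F .
\]
So $\|\Psi\|_F^2\le N$, and the right hand side of \eqref{tensor} is at most $qjN+sk$.

By the Cauchy--Schwarz inequality, the last sum in \eqref{iso} is at most $\sqrt k\,(qjN+sk)$. Therefore
\[
\sqrt k\le(q-1)j+O\bigl(\eta j+j^3/n+sj^2/n\bigr)=(q-1)j+o(1/j).
\]
This contradicts $k=(q-1)^2j^2+1$.

\medskip\noindent\emph{Case (ii).}
Here $j=1$ and $k=q$. The $q$ vectors $f_u$ with $u\in K_i$ sum to zero, so some unit vector $a_i\in\R^q$ is orthogonal to all of them. At least $N/2$ classes have $\rho_i^2\le2q/N$. The unit sphere of $\R^q$ is covered by $O(1)$ balls of radius $1/(4q)$ with centres on the sphere. So there is a unit vector $a$ with $|a-a_i|\le1/(4q)$ for $\Omega(N)$ of these classes.

Put $y_u:=|\ip a{f_u}|$ and $t_i:=\sum_{u\in K_i}y_u$. Then $|y|=1$ and $1\le\sum_it_i^2\le q$. By the choice of $a$,
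\begin{equation}\label{smallt}
t_i\le\frac{\sqrt q\,\rho_i}{4q}\le\frac1{2\sqrt N}\quad\text{for $\Omega(N)$ classes.}
\end{equation}
As $H'$ is nonnegative, \eqref{lowerF} gives $y^TH'y\ge(1-2\eta)n$. Insert this and $|Ey|^2=1-\frac1q\sum_i t_i^2$ in \eqref{upperF}. We obtain
\[
\sum_it_i^2\le\frac1n\Bigl(\sum_it_i\Bigr)^2+3q\eta=\frac1N\Bigl(\sum_it_i\Bigr)^2+o(1).
\]
So the mean $\bar t$ of the $t_i$ satisfies $\sum_i(t_i-\bar t)^2=o(1)$, and hence $\bar t\ge(1-o(1))/\sqrt N$. But then \eqref{smallt} gives $\sum_i(t_i-\bar t)^2=\Omega(1)$, a contradiction.
\end{proof}

\begin{corollary}
Fix $q$. If $\lambda$ is large and a symmetric $(\lambda,q)$-net exists, then
\[
A_q(\lambda q-1,\lambda q-\lambda-1)=\lambda q^2 .
\]
Moreover, $A_2(n,(n-1)/2)=2n+2$ for all large prime powers $n\equiv1\pmod4$.
\end{corollary}
\begin{proof}
In both cases $j=1$, so Theorem~\ref{main}(ii) gives the upper bound. The lower bounds are given by \eqref{net} and by the conference matrix codes of Sloane and Seidel (see \cite[Ch.~2, \S4]{MS}).
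\end{proof}

\begin{remark}
Some condition on $n$ is necessary, since $A_2(13,6)=32>28$ (see \cite{MS}).
\end{remark}

\section{Codes from Hermitian forms}\label{constr}

In view of Theorem~\ref{main}, one might expect that $A_q(n,d)\le(1+o(1))qn$ in the whole range of \eqref{balla}. We disprove this for every prime power $q\ge3$. The construction uses the classical fact that a line meets a Hermitian curve over $\F_{r^2}$ in $1$ or $r+1$ points.

\begin{proposition}\label{herm}
If $r$ is a prime power, then $A_r(r^3+r^2,\,r^3-r-1)\ge2r^4$.
\end{proposition}
\begin{proof}
For $x\in\F_{r^2}$, write $\bar x:=x^r$, $\Tr(x):=x+\bar x$ and $\Nm(x):=x\bar x$. Let $\Lambda$ be a set of $r+1$ representatives of $\F_{r^2}^*/\F_r^*$. For each $z\ne0$, exactly one $\beta\in\Lambda$ has $\Tr(\beta z)=0$. Index the positions by $(\alpha,\beta)\in\F_{r^2}\times\Lambda$. For $x,y,a,b\in\F_{r^2}$, define words over $\F_r$ by
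\[
u_{x,y}(\alpha,\beta):=\Tr(\alpha x+\beta y)+\Nm(x),\qquad v_{a,b}(\alpha,\beta):=\Tr(\beta b)-\Nm(\alpha+\beta a).
\]
We must show that any two of these $2r^4$ words agree in at most $r^2+r+1$ positions.

Consider two words of the same kind. If their first indices differ, then for each $\beta$ their difference is a nonconstant $\F_r$-affine function of $\alpha$. So they agree in $r(r+1)$ positions. If their first indices are equal, their difference is $\Tr(\beta z)$ with $z\ne0$, and they agree in $r^2$ positions.

For words of different kinds,
\[
u_{x,y}(\alpha,\beta)-v_{a,b}(\alpha,\beta)=\Nm(\alpha+\beta a+\bar x)+\Tr\bigl(\beta(y-ax-b)\bigr).
\]
For fixed $\beta$, this vanishes for one $\alpha$ if the trace term is zero, and for $r+1$ values of $\alpha$ otherwise. So the words agree in $r+1$ positions if $y=ax+b$, and in $1+r(r+1)$ positions otherwise.
\end{proof}

For $r=2$ we obtain the parameters of Nadler's code \cite{Nad}: length $12$, size $32$ and distance $5$.

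\begin{theorem}\label{limit}
Let $q$ be a prime power, $r=q^s$ with $s\ge1$, and $n=(r^4-r^2)/(q-1)$. Then for $j=r$,
\[
A_q(n,d)\ge2(q-1)n+2j^2 .
\]
So \eqref{balla} is asymptotically attained with $j=O(n^{1/4})$, and for $q\ge3$ Theorem~\ref{main}(i) is false for every $c>1/4$.
\end{theorem}
\begin{proof}
In Proposition~\ref{herm}, replace the $r$ symbols by the $r$ words of the $q$-ary simplex code. These words have length $(r-1)/(q-1)$ and mutual distance $r/q$. The resulting code has length $n$, size $2r^4$ and distance at least $d=(r^4-r^2-r)/q$. Thus $j=r$.
\end{proof}

\begin{remark}
For prime powers $q$, the term $j^2$ in Theorem~\ref{main}(i) is sharp up to a logarithmic factor, by the usual random choice of a small-bias set. Take the $q^{s+1}$ affine functions on $\F_q^s$, and delete a random set of $k$ positions, so that $n=q^s-k$. Put $t:=(k\ln q^{s+1})^{1/2}$. By Hoeffding's inequality for sampling without replacement, a given nonconstant affine function has fewer than $k/q-t$ zeros in the deleted set with probability at most $e^{-2t^2/k}=q^{-2(s+1)}$. So for some choice, any two words agree in at most $n/q+t$ of the remaining positions. This gives a code of size $qn+qk$ with $j\le qt$. For $k=\lceil q^{cs}\rceil$ its size is $qn+\Omega(j^2/\log n)$. In particular, \eqref{net} is not optimal throughout the range of Theorem~\ref{main}.
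\end{remark}

\begin{remark}
Two questions remain open. We do not know the exact value of $A_q(n,d)$ for fixed $j\ge2$ and large $n$. We also do not know the largest exponent $c\le1/4$ up to which $A_q(n,d)\le(1+o(1))qn$ holds for a prime power $q\ge3$.
\end{remark}

\section{Improved divisibility bound and $A_4(11,8)$}\label{short}

In this section $n$ is arbitrary. The best conclusion that Polak's general theorem can give is $A_q(n,d)\le mq^2-q$. We show that this conclusion holds without his quadratic condition, and that the rank argument can improve it. We follow his method of counting the set $X$ of \emph{irregular pairs} of a code, that is, the pairs $\{u,v\}$ with $0<g(u,v)<\lambda$.

\begin{theorem}\label{div}
Suppose that $1\le j\le q-2$, that $m=d/(q-1-j)$ is an integer, and that $\lambda\nmid m(n-1)$. Then $A_q(n,d)\le mq^2-q$. If also $\lambda\nmid n$, then $A_q(n,d)\le mq^2-q-1$.
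\end{theorem}
\begin{proof}
Note that $\lambda\ge2$ and $(n-1)(m-1)=(\lambda-1)(mq-1)$. Since $n-1=q(\lambda-1)+(q-1-j)$, we also have
\begin{equation}\label{mq}
mq-n=\frac{j(n-1)}{q-1-j}>2 .
\end{equation}

Let $C$ be an $(n,d)_q$-code of size $M$, and define $H$ as in Section~\ref{rank}. A \emph{block} is the set $B$ of all words with a given symbol in a given column. By Plotkin's bound, $|B|=mq-t$ for some $t\ge0$, which we call the \emph{deficit} of $B$. A block of deficit $0$ is \emph{full}.

For each of the other $n-1$ columns $i$, let symbol $\alpha$ occur $m-a_{i,\alpha}$ times in column $i$ of $B$. Then $\sum_\alpha a_{i,\alpha}=t$. Counting agreements within $B$ gives
\begin{align}
H(B,B)&=(\lambda-1)|B|(|B|-1)-\sum_{i,\alpha}(m-a_{i,\alpha})(m-a_{i,\alpha}-1)\notag\\
&=(\lambda-1)t(t-1)-\sum_{i,\alpha}a_{i,\alpha}(a_{i,\alpha}-1).\label{block}
\end{align}
A pair with $g$ agreements lies in $g$ blocks, and $g(\lambda-g)\ge\lambda-1$ if it is irregular. So
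\begin{equation}\label{Xup}
|X|\le\sum_Bw(B),\qquad\text{where }w(B):=\frac{H(B,B)}{2(\lambda-1)}\le\binom t2 .
\end{equation}

We use two lower bounds on $|X|$. The first is from \cite{Pol}. If $B$ is full, then \eqref{block} forces all $a_{i,\alpha}$ to be $0$. So for $u\notin B$ the sum $\sum_{v\in B}g(u,v)=m(n-1)$ is not divisible by $\lambda$, and $u$ forms an irregular pair with a word of $B$. If some column has $s$ full blocks, this gives
\begin{equation}\label{Xfull}
|X|\ge\binom s2mq+s(M-smq)=s\Bigl(M-\frac{s+1}2\,mq\Bigr).
\end{equation}

The second uses a known integrality argument for two-distance codes (see \cite{Ald}). Remove one word from each irregular pair. On the remaining words, the matrix $(g(u,v))$ equals $nI+\lambda A$ for a $(0,1)$-matrix $A$. It has rank at most $(q-1)n+1$, as it is $\frac nqJ$ plus the Gram matrix of the $x_u$. If $\lambda\nmid n$, it is nonsingular, since $-n/\lambda$ is then not an algebraic integer. Hence
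\begin{equation}\label{Xrank}
|X|\ge M-(q-1)n-1\quad\text{if }\lambda\nmid n .
\end{equation}

Now let $M=mq^2-q$, so that the deficits in each column sum to $q$. Let $s\le q-1$ be the largest number of full blocks in a column. In each column, the numbers $t-1$ for the blocks that are not full sum to at most $s$. So \eqref{Xup} gives $|X|\le n\binom{s+1}2$. If $s\ge1$, comparison with \eqref{Xfull} yields
\[
2(mq^2-q)\le(s+1)(mq+n)\le q(mq+n),
\]
contradicting \eqref{mq}. Thus there is no full block, and $X=\emptyset$.

A code of size $mq^2-q+1$ has a full block, and deleting a word outside this block leaves a code of size $mq^2-q$ with a full block. This proves the first bound. If $\lambda\nmid n$, then $X=\emptyset$ contradicts \eqref{Xrank}, since $mq^2-q>qn$ by \eqref{mq}. This proves the second.
\end{proof}

For $(n,d)_q=(11,8)_4$ we have $\lambda=3$, $j=1$ and $m=4$, so Theorem~\ref{div} gives $A_4(11,8)\le59$. The same inequalities exclude one more value.

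\begin{proposition}\label{58}
$A_4(11,8)\le58$.
\end{proposition}
\begin{proof}
Suppose that $M=59$. The four deficits in each column sum to $5$. A block of deficit $5$ has some $a_{i,\alpha}\ge2$ in each of the ten other columns, so by \eqref{block} it has $w(B)\le(40-20)/4=5$. For the other blocks we use $w(B)\le\binom t2$. The contribution of a column to \eqref{Xup} is then bounded as follows.
\[
\begin{array}{l|cccccc}
\text{deficits}&2,1,1,1&2,2,1,0&3,1,1,0&3,2,0,0&4,1,0,0&5,0,0,0\\ \hline
\text{contribution}&1&2&3&4&6&5
\end{array}
\]
If there is no full block, then $|X|\le11$, while \eqref{Xrank} gives $|X|\ge25$. If there is a full block but no column has two, then $|X|\le33$, while \eqref{Xfull} gives $|X|\ge43$. If some column has two full blocks, then $|X|\le66$, while \eqref{Xfull} gives $|X|\ge70$. Each case is contradictory.
\end{proof}

\begin{corollary}
$A_4(12,8)\le232$.
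\end{corollary}
\begin{proof}
We have $A_4(12,8)\le4A_4(11,8)$.
\end{proof}

\noindent The other numerical bounds of \cite{Pol}, such as $A_5(8,6)\le65$, are not improved here.

\end{document}
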